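\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Efimov's theorem holds for products of two surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a product of two complete surfaces, each with curvature
bounded above by a negative constant, has no smooth isometric
immersion into $\R^7$. Hence the least dimension for a smooth
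isometric immersion of $\Hy^2\times\Hy^2$ is $8$. We also treat
second factors of any dimension, and show that $\Hy^2\times\Hy^m$ can
be immersed in $\R^{2m+3}$ if and only if $\Hy^m$ can be immersed in
$\R^{2m-1}$.
\end{abstract}

\maketitle

\section{Introduction}

In 1901, Hilbert \cite{Hil01} proved that the hyperbolic plane
$\Hy^2$ has no isometric immersion into $\R^3$. Efimov \cite{Efi64}
extended this in 1964 to every complete surface whose Gauss curvature
satisfies
\begin{equation}\label{eqef}
K\le -c<0
\end{equation}
for some constant $c$. For an $n$-manifold, the space corresponding
to $\R^3$ is $\R^{2n-1}$. It is the smallest Euclidean space that
contains a piece of $\Hy^n$ (\cite{Car19}), and it contains no closed
$n$-manifold of nonpositive curvature (\cite{CheKui52},
\cite{Ots54}). It is a classical problem to carry the theorems of
Hilbert and Efimov over to $\R^{2n-1}$ (see, e.g., \cite{Moo72},
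\cite{Gro86}).

For constant curvature there are partial results by Xavier
(\cite{Xav85}), Pedit (\cite{Ped88}) and Nikolayevsky (\cite{Nik98}),
who assume a nontrivial fundamental group, and by Dajczer, Onti \&
Vlachos (\cite{DOV21}), who restrict the growth of the second
fundamental form. In the opposite direction, the recent preprint
\cite{Pre26} gives smooth isometric immersions of $\Hy^n$ into
$\R^{2n}$. For Riemannian products, Alexander (\cite{Ale69}) and
Moore (\cite{Moo71}) showed that an immersion of two nowhere flat
factors in codimension two is a product of hypersurfaces; see
\cite{BDT94} and \cite{DajVla13} for later splitting theorems. These
results place $\Hy^2\times\Hy^2$ in $\R^8$ and exclude it from
$\R^6$. They leave open the critical dimension $2n-1=7$, where an
immersion need not split, even locally.

This paper settles that case. We prove that no product of two
complete surfaces satisfying \eqref{eqef} has a smooth isometric
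immersion into $\R^7$. Nothing is assumed about the topology of the
factors, or about growth, properness or analyticity of the immersion.
More generally, let $\Sigma$ be such a surface and let $N$ be any
negatively curved $m$-manifold. We show that every smooth isometric
immersion of $\Sigma\times N$ into $\R^{2m+3}$ maps some slice
$\{p\}\times N$ into an affine subspace of dimension $2m-1$. We do
not settle the problem for $\Hy^n$ itself, or for products of three
or more surfaces.

In section $2$, we fix notation and recall the classical theorems
that we use. In section $3$, we determine the second fundamental form
at a point. In section $4$, we derive a linear differential system
along the second factor and use it to find a slice of small
codimension. In section $5$, we show that when this construction does
not apply, the first factor carries a continuous solution of the
Gauss and Codazzi equations of a surface in $\R^3$. The main theorem
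follows. The last section gives examples of both cases.

\section{Riemannian products and their structure equations}

Throughout, $\Sigma$ is a connected surface with Gauss curvature
$K<0$, and $N$ is a connected manifold of dimension $m\ge2$ with
negative sectional curvature. Neither is assumed to be complete
unless we say so. Smooth means $C^\infty$. Let
\[
f:M=\Sigma\times N\longrightarrow\R^{2m+3}
\]
be a smooth isometric immersion. Its normal bundle has rank $m+1$.
Write $TM=V\oplus W$, where $V$ is tangent to $\Sigma$ and $W$ is
tangent to $N$. Both subbundles are parallel. The letters $X,X',X''$
will denote vectors in $V$, and $Y,Y'$ vectors in $W$.

Let $\alpha$ be the second fundamental form and $A_\zeta$ the shape
operator of a normal vector $\zeta$. The equations of Gauss, Codazzi
and Ricci are
\begin{align}
R(a,b,c,d)&=\la\alpha(a,d),\alpha(b,c)\ra
            -\la\alpha(a,c),\alpha(b,d)\ra, \label{eqga}\\
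(\nabla^\perp_a\alpha)(b,c)&=(\nabla^\perp_b\alpha)(a,c),
            \label{eqco}\\
R^\perp(a,b)\zeta&=\alpha(a,A_\zeta b)-\alpha(A_\zeta a,b).
            \label{eqri}
\end{align}
Here $R$ is the sum of the curvature tensors of the factors. So
$R(a,b,b,a)\le0$, with equality exactly when the $V$-components of
$a,b$ are linearly dependent and so are their $W$-components.
Moreover $R$ vanishes if one of its arguments lies in $V$ and another
lies in $W$. By \eqref{eqga} we get the following rule:
\begin{itemize}
\item[(S)] \emph{If one of $a,b,c,d$ lies in $V$ and another lies in
$W$, then $\la\alpha(a,b),\alpha(c,d)\ra$ is unchanged by every
permutation of $a,b,c,d$.}
\end{itemize}
The \emph{mixed part} of $\alpha$ is its restriction $\mu$ to
$V\times W$.

For a symmetric $2$-tensor $\beta$ on a surface, $\det\beta$ is taken
with respect to the metric, and
\[
(\curl\beta)(X,X')=(\nabla_X\beta)(X',\cdot)
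                  -(\nabla_{X'}\beta)(X,\cdot).
\]
If $\beta$ is only continuous, $\curl\beta$ is understood as a
distribution. We need two classical theorems. The first is the
Fundamental Theorem of surfaces in class $C^2$. In \cite{HarWin50}
the Codazzi equation is written in integrated form, which for
continuous $\beta$ is equivalent to $\curl\beta=0$.

\begin{thm}[\cite{HarWin50}]\label{thmhw}
Let $\beta$ be a continuous symmetric $2$-tensor on a simply
connected smooth Riemannian surface, with $\det\beta=K$ and
$\curl\beta=0$. Then the surface has a $C^2$ isometric immersion into
$\R^3$ with second fundamental form $\beta$.
\end{thm}

\begin{thm}[\cite{Efi64}, see also \cite{Klo72}]\label{thmef}
A complete surface satisfying \eqref{eqef} has no $C^2$ isometric
immersion into $\R^3$.
\end{thm}

\section{Asymptotic vectors and the second fundamental form}

In this section we work at one point of $M$. Let
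$\delta:U\times U\to F$ be a symmetric bilinear map into a Euclidean
space, and let $R_\delta$ be the right hand side of \eqref{eqga} with
$\delta$ in place of $\alpha$. A vector $z\neq0$ is called
\emph{asymptotic} for $\delta$ if $\delta(z,z)=0$. In that case
\begin{equation}\label{eqas}
\la\delta(z,c),\delta(z,d)\ra=-R_\delta(z,c,d,z).
\end{equation}
We begin with Otsuki's lemma.

\begin{lem}[\cite{Ots54}]\label{lemot}
If $R_\delta(a,b,b,a)\le0$ for all $a,b$ and $\dim F<\dim U$, then
$\delta$ has an asymptotic vector. If $R_\delta(a,b,b,a)<0$ for all
independent $a,b$, then $\dim F\ge\dim U-1$.
\end{lem}

\begin{proof}
Let $\dim F<\dim U$. The components of $\delta$ have a common complex
zero $a+\mathrm{i}b\neq0$. So $\delta(a,a)=\delta(b,b)$ and
$\delta(a,b)=0$, and
$|\delta(a,a)|^2=R_\delta(a,b,b,a)\le0$. Hence $a$ or $b$ is
asymptotic. Under the strict inequality, \eqref{eqas} shows that
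$\delta(z,\cdot)$ has kernel $\R z$ for an asymptotic $z$.
\end{proof}

From now on in this section, $U$ is one of $V,W$ and $U'$ is the
other.

\begin{defn}
A subspace $P$ of the normal space is \emph{attached to $U$} if
$\dim P=\dim U-1$ and $P$ is orthogonal to $\alpha(c,d)$ for all
$c\in U'$ and $d\in TM$.
\end{defn}

\begin{lem}\label{lempeel}
If $a\in U$ is asymptotic for $\alpha$, then $\alpha(a,U)$ is
attached to $U$.
\end{lem}

\begin{proof}
By \eqref{eqas}, the kernel of $\alpha(a,\cdot)$ is $\R a\oplus U'$.
For $b\in U$ and $c\in U'$, rule (S) gives
$\la\alpha(a,b),\alpha(c,d)\ra=\la\alpha(a,c),\alpha(b,d)\ra=0$.
\end{proof}

Note that this proof applies to any symmetric bilinear map satisfying
\eqref{eqga}.

\begin{prop}\label{propalg}
Suppose $\mu\neq0$. Then the normal space has an orthogonal
decomposition $\R\nu\oplus\R\xi\oplus L$, with unit vectors $\nu,\xi$
and $\dim L=m-1$, such that
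\begin{equation}\label{eqnf}
\alpha=\beta\,\nu+\ell^2\,\xi+\gamma .
\end{equation}
Here $\beta$ is a symmetric form on $V$ with $\det\beta=K$, the map
$\gamma:W\times W\to L$ satisfies the Gauss equation of $N$, both are
extended by zero, and $\ell$ is a linear form that vanishes on
neither $V$ nor $W$.
\end{prop}

\begin{proof}
\emph{Step 1: some subspace is attached to $V$ or to $W$.}
By Lemma \ref{lempeel} we may assume that neither $V$ nor $W$
contains an asymptotic vector. Lemma \ref{lemot} then gives an
asymptotic vector $z=a+b$ with $0\neq a\in V$ and $0\neq b\in W$. By
\eqref{eqas}, $\alpha(z,a)=\alpha(z,b)=0$, and the spaces
$\alpha(z,V)$ and $\alpha(z,W)$ are orthogonal, of dimensions $1$ and
$m-1$. Let $e$ be a unit normal vector orthogonal to both. By (S),
\[
\la\alpha(z,Y),\alpha(a,d)\ra=\la\alpha(z,a),\alpha(Y,d)\ra=0 .
\]
So $\alpha(a,\cdot)$ takes values in $\alpha(z,V)\oplus\R e$.
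Similarly $\alpha(b,\cdot)$ takes values in $\alpha(z,W)\oplus\R e$.
In particular the nonzero vector $\alpha(a,b)=-\alpha(a,a)$ is a
multiple of $e$. With $s=\la\alpha,e\ra$, rule (S) gives
\[
s(a,b)s(c,d)=\la\alpha(a,b),\alpha(c,d)\ra
=\la\alpha(a,c),\alpha(b,d)\ra=s(a,c)s(b,d).
\]
Thus $s$ has rank one, and $\hat\alpha=\alpha-s\,e$ also satisfies
\eqref{eqga}. The vector $a$ is asymptotic for $\hat\alpha$. By Lemma
\ref{lempeel}, the line $\hat\alpha(a,V)$ is orthogonal to every
$\hat\alpha(Y,d)$. It is also orthogonal to $e$, so it is attached to
$V$.

\smallskip
\emph{Step 2: if $P$ is attached to $U$, then $F=P^\perp$ contains a
subspace attached to $U'$.}
We have $\dim F=\dim U'$, and $\alpha(c,d)\in F$ for $c\in U'$. By
Lemma \ref{lempeel} we may assume that $U'$ contains no asymptotic
vector. Let $\alpha'$ be the $F$-component of $\alpha$. Since
$\mu\ne0$, there is $a\in U$ with $\alpha(a,U')\neq0$.

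On $\R a\oplus U'$, the $P$-component of $\alpha$ vanishes when one
argument is in $U'$. So $R_{\alpha'}=R$ on this space, and by Lemma
\ref{lemot} it contains a vector $z$ asymptotic for $\alpha'$. As
$z\notin U'$, we may take $z=a+b$ with $b\in U'$. Here $b\neq0$,
since otherwise \eqref{eqas} would give $\alpha(a,U')=0$. By
\eqref{eqas},
\[
\alpha'(z,a)=0,\qquad \{c\in U':\alpha(z,c)=0\}=\R b .
\]
So $P'=\alpha(z,U')\subset F$ has dimension $\dim U'-1$. For
$c\in U'$, $u\in U$ and any $d$, rule (S) gives
\begin{equation}\label{eqst}
\la\alpha(z,c),\alpha(u,d)\ra=\la\alpha'(z,u),\alpha(c,d)\ra .
\end{equation}
Taking $u=a$, we see that $P'$ is orthogonal to the image of
$\alpha(a,\cdot)$.

We claim that $\alpha(b,\cdot):U'\to F$ is injective. If
$\alpha(b,c)=0$, then $\alpha(z,c)=\alpha(a,c)$ lies in $P'$ and is
orthogonal to $P'$. So $c\in\R b$, and $c=0$ because $b$ is not
asymptotic. This proves the claim, and hence $\alpha(b,U')=F$. Now
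\eqref{eqst} with $c=b$ shows that $\alpha'(z,u)=0$ for all $u\in U$.
Then \eqref{eqst} says that $P'$ is attached to $U'$.

\smallskip
\emph{Step 3.} We have found orthogonal subspaces $\R\nu$ and $L$,
attached to $V$ and $W$ respectively. Let $\xi$ be a unit normal
vector orthogonal to both, and now put $s=\la\alpha,\xi\ra$. Then
$\alpha(X,\cdot)$ takes values in $\R\nu\oplus\R\xi$, and
$\alpha(Y,\cdot)$ takes values in $\R\xi\oplus L$. Choose $X,Y$ with
$\mu(X,Y)=s(X,Y)\xi\neq0$. As in Step 1,
\[
s(X,Y)s(c,d)=s(X,c)s(Y,d).
\]
So $s=\ell^2$ after changing the sign of $\xi$ if necessary, and
$\ell(X)\ell(Y)\neq0$. A form of rank one contributes nothing to
\eqref{eqga}, which gives the assertions about $\beta$ and $\gamma$.
\end{proof}

\begin{rem}
Formula \eqref{eqnf} is the second fundamental form of a product
immersion followed by a flat hypersurface (see Example \ref{egcomp}).
The use of the Gauss equation to control $\mu$ goes back to
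\cite{Ale69} and \cite{Moo71}, and compositions of this kind are the
familiar reason why splitting fails; compare \cite{BDT94},
\cite{DajVla13}.
\end{rem}

\section{Propagation along the second factor}

At each point, let $E$ be the span of the vectors $\alpha(X,X')$. It
is nonzero because $K\neq0$.

\begin{lem}\label{lemE}
We always have $\dim E\le2$, with equality where $\mu\neq0$. Where
$\dim E=2$, put $L=E^\perp$ and let $\gamma$ be the $L$-component of
$\alpha$. Then $\gamma(X,\cdot)=0$, and the form
$\la\gamma,\zeta\ra$ has rank at least two for each nonzero
$\zeta\in L$. In particular, the values of $\gamma$ span $L$.
\end{lem}

\begin{proof}
If $\mu\neq0$, the forms $\beta$ and $\ell^2|_V$ in \eqref{eqnf} have
ranks two and one. So $E=\R\nu\oplus\R\xi$, and $L,\gamma$ are those
of Proposition \ref{propalg}. If $\mu=0$, then by (S) the vectors
$\alpha(Y,Y')$ are orthogonal to $E$. They span a space of dimension
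at least $m-1$ by Lemma \ref{lemot}, so $\dim E\le2$.

In both cases, if $\dim E=2$, then $\gamma(X,\cdot)=0$ and $\gamma$
satisfies the Gauss equation of $N$. If $\la\gamma,\zeta\ra$ had rank
at most one, the component of $\gamma$ in $L\cap\zeta^\perp$ would
satisfy the same equation. This space has dimension $m-2$, contrary
to Lemma \ref{lemot}.
\end{proof}

Let $\Omega\subset M$ be the open set where $\dim E=2$. Over $\Omega$
the normal bundle is the sum of the smooth subbundles $E$ and $L$.
We write $\nabla$ for their induced connections, and define
$\eta(a):L\to E$ by
\[
\nabla^\perp_a\zeta=\nabla_a\zeta+\eta(a)\zeta,\qquad
\nabla^\perp_a e=\nabla_a e-\eta(a)^*e
\]
for sections $\zeta$ of $L$ and $e$ of $E$. Let $\alpha^E$ be the
$E$-component of $\alpha$. Its restriction to $V\times W$ is $\mu$.
Denote its restrictions to $V\times V$ and $W\times W$ by $\sigma$
and $\tau$. Equation \eqref{eqco} says that both
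\begin{equation}\label{eqcs}
(\nabla_a\alpha^E)(b,c)+\eta(a)\gamma(b,c)
\quad\text{and}\quad
(\nabla_a\gamma)(b,c)-\eta(a)^*\alpha^E(b,c)
\end{equation}
are symmetric in $a,b,c$. Since $V$ is parallel,
$(\nabla_a\gamma)(X,\cdot)=0$. We obtain the system
\begin{align}
\la\tau(Y,Y'),\sigma(X,X')\ra&=\la\mu(X,Y),\mu(X',Y')\ra,
   \label{eq1}\\
\eta(Y)^*\sigma(X,X')&=\eta(X)^*\mu(X',Y), \label{eq2}\\
(\nabla_Y\sigma)(X,X')&=(\nabla_X\mu)(X',Y), \label{eq3}\\
(\nabla_Y\mu)(X,Y')&=(\nabla_X\tau)(Y,Y')+\eta(X)\gamma(Y,Y'),
   \label{eq4}\\
(\nabla_Y\eta)(X)\zeta&=(\nabla_X\eta)(Y)\zeta-\mu(X,A_\zeta Y),
   \qquad \zeta\in L. \label{eq5}
\end{align}
Indeed, \eqref{eq1} is rule (S). Equation \eqref{eq2} comes from the
second expression in \eqref{eqcs}, and \eqref{eq3} and \eqref{eq4}
come from the first. Finally \eqref{eq5} is the $E$-component of
\eqref{eqri}, because $A_\zeta X=0$ and $A_\zeta Y\in W$.

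The main observation is that this system closes up on the $E$-valued
tensor
\[
\Phi=(\mu,\ \eta|_V).
\]
Write $\nabla_V\Phi$ for the covariant derivative of $\Phi$ in the
directions of $V$, and let
\[
Z=\{x\in\Omega:\ \Phi(x)=0,\ \nabla_V\Phi(x)=0\}.
\]

\begin{lem}\label{lemode}
Along any smooth curve in $\Omega$ tangent to $W$, the pair
$(\Phi,\nabla_V\Phi)$ satisfies a homogeneous linear ordinary
differential equation with smooth coefficients.
\end{lem}

\begin{proof}
The bundle map $\sigma:V\otimes V\to E$ is onto, so it has a smooth
right inverse over $\Omega$. By \eqref{eq1} and \eqref{eq2} we can
therefore write
\[
(\tau,\ \eta|_W)=Q(\Phi,\Phi),
\]
where $Q$ is a smooth field of bilinear maps. The derivative of this
in the direction $X$ is
\[
(\nabla_XQ)(\Phi,\Phi)+Q(\nabla_X\Phi,\Phi)+Q(\Phi,\nabla_X\Phi),
\]
and each term contains an undifferentiated $\Phi$. We regard the
other factors as given smooth coefficients. Then \eqref{eq4} and
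\eqref{eq5} take the form $\nabla_Y\Phi=C(Y)\Phi$, with a smooth
tensor $C$ on $\Omega$. Differentiating in the direction $X$ and
commuting the two derivatives, we get
\[
\nabla^2_{Y,X}\Phi=C(Y)\nabla_X\Phi+(\nabla_XC)(Y)\Phi
+R^\nabla(Y,X)\Phi,
\]
where $R^\nabla$ is the curvature of the bundle of which $\Phi$ is a
section. These two equations form the required system.
\end{proof}

The coefficients may blow up at the boundary of $\Omega$. So we must
also show that a curve starting in $Z$ cannot reach this boundary.
The argument is modelled on the completeness of nullity leaves
(\cite{Fer71}).

\begin{prop}\label{propslice}
If $(p,q)\in Z$, then $\{p\}\times N\subset Z$, and
$f(\{p\}\times N)$ lies in an affine subspace of dimension $2m-1$.
\end{prop}

\begin{proof}
Let $x(t)$, $0\le t\le1$, be a smooth curve in $\{p\}\times N$
starting at $(p,q)$. By Lemma \ref{lemode}, it stays in $Z$ as long
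as it stays in $\Omega$. Suppose it first leaves $\Omega$ at
$t=t_0$. By \eqref{eq3}, $\sigma$ is parallel along the curve for
$t<t_0$. So, for a fixed basis $X_1,X_2$ of $T_p\Sigma$, the Gram
matrix of the vectors $\alpha(X_i,X_j)$ is constant for $t<t_0$. By
continuity it still has rank two at $t_0$. Thus $x(t_0)\in\Omega$, a
contradiction. Since $N$ is connected, $\{p\}\times N\subset Z$.

On this slice $\Phi=0$, so $\tau=0$ and $\eta|_W=0$. For sections
$Y'$ of $W$ and $\zeta$ of $L$, the Euclidean derivatives along the
slice are therefore
\[
\partial_Y(f_*Y')=f_*\nabla_YY'+\gamma(Y,Y'),\qquad
\partial_Y\zeta=-f_*A_\zeta Y+\nabla_Y\zeta .
\]
Both lie in $f_*W\oplus L$. Hence $f_*W\oplus L$ is a constant
subspace of $\R^{2m+3}$ along the slice. It has dimension $2m-1$ and
contains every tangent space of the slice. This completes the proof.
\end{proof}

\section{The Codazzi tensor of the first factor and the main theorem}

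We now show that if $Z$ is empty, the form $\beta$ in \eqref{eqnf}
extends over a whole slice $\Sigma\times\{q\}$.

At a point of $\Omega$, consider the quadratic form
$e\mapsto\det\la\sigma,e\ra$ on the plane $E$. Its trace is $K\neq0$
by \eqref{eqga}. So it vanishes on at most two lines, which we call
the \emph{null lines}. If $\xi$ is a unit vector on a null line and
$\nu\in E$ is a unit vector orthogonal to $\xi$, then
\begin{equation}\label{eqbeta}
\beta=\la\sigma,\nu\ra \quad\text{satisfies}\quad \det\beta=K .
\end{equation}
Thus each null line determines a solution of the Gauss equation of
$\Sigma$, up to sign. Let $\Omega'\subset\Omega$ be the open set
where $\Phi\neq0$.

\begin{lem}\label{lemcod}
At each point of $\Omega'$, the values of $\Phi$ span a null line.
The corresponding form $\beta$ is locally smooth, and $\curl\beta=0$
along the slices $\Sigma\times\{q\}$.
\end{lem}

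\begin{proof}
If $\mu=0$ on an open subset of $\Omega$, then $\tau=0$ there by
\eqref{eq1}, and $\eta|_V=0$ by \eqref{eq4} and Lemma \ref{lemE}. So
the set where $\mu\neq0$ is dense in $\Omega'$. The first assertion
passes to limits in $\Omega'$, and the line spanned by the values of
the smooth nonzero tensor $\Phi$ is then smooth. It therefore
suffices to work where $\mu\neq0$.

There we have \eqref{eqnf}. The vector $\xi$ spans the image of $\mu$
and lies on a null line, and $\xi,\nu,\ell,\beta$ can be chosen
smooth locally. Put $\omega(a)=\la\nabla_a\xi,\nu\ra$. The
$\nu$-component of \eqref{eq4} is
\[
\la\gamma(Y,Y'),\eta(X)^*\nu\ra
=\big(\ell(X)\omega(Y)-\ell(Y)\omega(X)\big)\,\ell(Y').
\]
As a form in $Y,Y'$, the right hand side has rank at most one. By
Lemma \ref{lemE}, $\eta(X)^*\nu=0$. So $\eta(X)$, like $\mu$, takes
values in $\R\xi$.

The right hand side now vanishes. Since $\ell|_W\neq0$, it follows
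that $\omega|_V$ is a multiple of $\ell|_V$. By \eqref{eqcs}, the
expression
\[
\la(\nabla_X\sigma)(X',X''),\nu\ra
=(\nabla_X\beta)(X',X'')+\omega(X)\ell(X')\ell(X'')
\]
is symmetric in $X,X',X''$. Its last term is symmetric, so
$\curl\beta=0$.
\end{proof}

\begin{prop}\label{propglue}
If $Z$ is empty, then the universal cover of $\Sigma$ has a $C^2$
isometric immersion into $\R^3$.
\end{prop}

\begin{proof}
Fix $q\in N$ and identify $\Sigma$ with $\Sigma\times\{q\}$. All
neighborhoods below are taken in $\Sigma$. We construct a continuous
form $\beta$ on $\Sigma$, defined up to sign, with $\det\beta=K$ and
$\curl\beta=0$. As $\beta$ never vanishes, a sign can be chosen on
the universal cover, and Theorem \ref{thmhw} then applies.

\smallskip
\emph{Step 1: the set $\Sigma\cap\Omega$.}
On $\Sigma\cap\Omega'$ we use Lemma \ref{lemcod}. Let
$x\in\Sigma\cap\Omega$ be a zero of $\Phi$. Since $Z$ is empty,
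$\nabla_V\Phi(x)\neq0$. So near $x$ the zeros of $\Phi$ lie on a
smooth curve $\Gamma$, the zero set of one component of $\Phi$. In
particular $\Sigma\cap\Omega'$ is dense in $\Sigma\cap\Omega$.

We claim that the line spanned by the values of $\Phi(y)$ has a limit
as $y\to x$ in $\Sigma\cap\Omega'$. Every accumulation point is a
null line at $x$, so the claim is clear unless there are two null
lines at $x$. In that case the null lines near $x$ are spanned by two
smooth independent sections $\xi_1,\xi_2$ of $E$. Write
$\Phi=\Phi_1\xi_1+\Phi_2\xi_2$. By Lemma \ref{lemcod}, at each point
one of $\Phi_1,\Phi_2$ vanishes. We may assume that
$\nabla_V\Phi_1(x)\neq0$. Then $\Phi_1\neq0$ on a dense set near $x$,
so $\Phi_2\equiv0$ near $x$. The claim follows.

Thus our field of null lines extends continuously to
$\Sigma\cap\Omega$, and so does $\beta$ by \eqref{eqbeta}. Near $x$,
the form $\beta$ is continuous, and off $\Gamma$ it is smooth with
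$\curl\beta=0$. Integrate by parts against a test tensor outside a
thin strip around $\Gamma$. By continuity, the two boundary terms
cancel as the strip shrinks. Hence $\curl\beta=0$ as a distribution
on $\Sigma\cap\Omega$.

\smallskip
\emph{Step 2: the rest of $\Sigma$.}
At a point outside $\Omega$, the space $E$ is spanned by a unit
vector $\nu$, and we set $\beta=\la\alpha,\nu\ra|_V$. Again
$\det\beta=K$. The boundary of $\Omega$ may be irregular, so we need
an estimate to cross it.

Let $x_0\in\Sigma\setminus\Omega$. Normalizing a nonzero field
$\alpha(X,X')$, we get a smooth unit normal field $\nu_0$ near $x_0$
that lies in $E$ at every point. Write
\[
\alpha|_{V\times V}=\beta_0\,\nu_0+\delta,\qquad \delta\perp\nu_0 .
\]
Both $\beta_0$ and $\delta$ are smooth, and $\delta$ vanishes exactly
outside $\Omega$. We work on a small disc $D$ around $x_0$, on whose
closure $\beta_0$ is nondegenerate. By \eqref{eqco}, the expression
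\[
(\nabla_X\beta_0)(X',X'')-\la\delta(X',X''),\nabla_X^\perp\nu_0\ra
\]
is symmetric in $X,X'$. So
\begin{equation}\label{eqe1}
|\curl\beta_0|\le C|\delta| .
\end{equation}

At a point of $D\cap\Omega$, complete $\nu_0$ to an orthonormal basis
$\nu_0,\xi_0$ of $E$, and write $\delta=\delta_0\,\xi_0$. Since
$\R\nu_0$ is not a null line, the null line of Step 1 is spanned by
$\cos t\,\xi_0+\sin t\,\nu_0$ with $|t|<\pi/2$. Then
$\det(\delta_0+\tan t\,\beta_0)=0$, so $-\tan t$ is an eigenvalue of
$\beta_0^{-1}\delta_0$. This gives $|t|\le C|\delta|$. With the sign
fixed by $\la\nu,\nu_0\ra>0$, we have
$\beta=\cos t\,\beta_0-\sin t\,\delta_0$. Therefore
$h=\beta-\beta_0$ satisfies
\begin{equation}\label{eqe2}
|h|\le C|\delta|^2 .
\end{equation}
This also holds outside $\Omega$, where $h=0$. In particular $\beta$
is continuous on $D$.

Choose a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and
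to $1$ on $[4,\infty)$, and put
$\chi_\epsilon=\chi(|\delta|^2/\epsilon^2)$. This function vanishes
near $D\setminus\Omega$. Its differential is $O(1/\epsilon)$ and is
supported where $|\delta|\le2\epsilon$. By Step 1,
\[
\curl(\chi_\epsilon h)=-\chi_\epsilon\curl\beta_0
+\ud\chi_\epsilon\wedge h
\]
as distributions on $D$. By \eqref{eqe1} and \eqref{eqe2}, the right
hand side is $-\curl\beta_0+O(\epsilon)$, and $\chi_\epsilon h\to h$
uniformly as $\epsilon\to0$. So $\curl h=-\curl\beta_0$, that is,
$\curl\beta=0$ on $D$. This completes the proof.
\end{proof}

Propositions \ref{propslice} and \ref{propglue} together give our
main result.

\begin{thm}\label{main}
Let $\Sigma$ be a connected surface and $N$ a connected manifold of
dimension $m\ge2$, both of negative sectional curvature. Let
$f:\Sigma\times N\to\R^{2m+3}$ be a smooth isometric immersion. Then
at least one of the following holds:
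\begin{itemize}
\item[(i)] the universal cover of $\Sigma$ has a $C^2$ isometric
immersion into $\R^3$;
\item[(ii)] for some $p\in\Sigma$, the image $f(\{p\}\times N)$ lies
in an affine subspace of dimension $2m-1$.
\end{itemize}
If $\Sigma$ is complete and satisfies \eqref{eqef}, then
{\rm(ii)} holds.
\end{thm}

\begin{proof}
If $Z$ is empty we get (i), and otherwise we get (ii). If $\Sigma$ is
complete and satisfies \eqref{eqef}, then so does its universal
cover, and Theorem \ref{thmef} excludes (i).
\end{proof}

\begin{cor}\label{cor7}
A product of two complete surfaces satisfying \eqref{eqef} has no
smooth isometric immersion into $\R^7$. The least $d$ for which
$\Hy^2\times\Hy^2$ has a smooth isometric immersion into $\R^d$ is
$8$.
\end{cor}

\begin{proof}
By Theorem \ref{main} with $m=2$, an immersion into $\R^7$ would
restrict to an isometric immersion of the second factor into $\R^3$.
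This contradicts Theorem \ref{thmef}. By \cite{Pre26}, $\Hy^2$ has a
smooth isometric immersion into $\R^4$, and the product of two copies
lies in $\R^8$.
\end{proof}

The theorem also has consequences in every dimension $n=m+2\ge4$.

\begin{cor}
Let $\Sigma$ be a complete surface satisfying \eqref{eqef}, let
$m\ge2$, and let $n=m+2$.
\begin{itemize}
\item[(a)] If $N^m$ is closed with negative sectional curvature, or
is complete of constant negative curvature and not simply connected,
then $\Sigma\times N$ has no smooth isometric immersion into
$\R^{2n-1}$.
\item[(b)] $\Hy^2\times\Hy^m$ has a smooth isometric immersion into
$\R^{2n-1}$ if and only if $\Hy^m$ has one into $\R^{2m-1}$.
\end{itemize}
\end{cor}

\begin{proof}
The manifolds $N$ in (a) have no smooth isometric immersion into
$\R^{2m-1}$, by \cite{CheKui52} and \cite{Ots54} in the first case
and by \cite{Nik98} in the second. So (a) follows from Theorem
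\ref{main}, as does the `only if' part of (b). For the converse, take
the product with the immersion of $\Hy^2$ into $\R^4$ from
\cite{Pre26}.
\end{proof}

\begin{rem}
The preprint \cite{Pre26} is used only for the two existence
statements above. For a product of $k$ surfaces the critical
dimension is $4k-1$, which is $k-1$ more than a product of surfaces
in $\R^3$ needs. Proposition \ref{propalg} depends on having only one
such extra dimension, so our proof does not cover $k\ge3$.
\end{rem}

\section{Examples}

We show that neither alternative of Theorem \ref{main} can be
dropped. Let $B^m\subset\Hy^m$ be the horoball $t<0$ in the metric
$\ud t^2+e^{2t}|\ud x|^2$, where $x\in\R^{m-1}$. With
$r=\sqrt{m-1}$, the classical pseudosphere
\[
\psi_m(t,x)=\Big(\int_0^t\sqrt{1-e^{2s}}\,\ud s,\
\frac{e^{t+\mathrm{i}rx_1}}{r},\ \dots,\
\frac{e^{t+\mathrm{i}rx_{m-1}}}{r}\Big)
\]
is an isometric immersion of $B^m$ into
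$\R\times\mathbb{C}^{m-1}=\R^{2m-1}$.

\begin{eg}[A \textbf{product} immersion]
Let $g:\Hy^2\to\R^4$ be a smooth isometric immersion. Then
$g\times\psi_m$ immerses $\Hy^2\times B^m$ in $\R^{2m+3}$. Here (ii)
holds and (i) fails. For $m=2$ this also shows that both factors in
Corollary \ref{cor7} have to be complete.
\end{eg}

\begin{eg}[A \textbf{composition}]\label{egcomp}
Let $\psi=\psi_2\times\psi_m:B^2\times B^m\to\R^3\times\R^{2m-1}$.
Choose orthonormal coordinates $(u,y)\in\R\times\R^{2m+1}$ on the
target such that the linear function $u$ vanishes on neither factor.
Let $c$ be a unit speed plane curve with curvature $\kappa$, and let
$f$ be $\psi$ followed by the isometric immersion
$(u,y)\mapsto(c(u),y)$. Then
\[
\alpha=\beta\,\nu+\kappa(u\circ\psi)\,\big(\ud(u\circ\psi)\big)^2\,\xi
+\gamma ,
\]
where $\beta$ and $\gamma$ come from $\psi_2$ and $\psi_m$. By Lemma
\ref{lemot}, the function $u\circ\psi$ is not constant on any slice
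$\{p\}\times B^m$. So if $\kappa$ has no zeros, each such slice has a
point where the vectors $\alpha(Y,Y')$ span $m$ dimensions. Here (i)
holds and (ii) fails.

The function $\kappa$ is arbitrary, and its zero set can be any
closed subset of $\R$. So $f$ may split on one open set and not on
another, and the boundary of $\Omega$ may have positive measure. This
is the situation handled in Step 2 of Proposition \ref{propglue}.
\end{eg}

\end{document}
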